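# One operation for each 2-associahedron: the minimal model of linear 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottman and Carmeli asked for a cellular definition of linear $(A_\infty,2)$-categories, analogous to the definition of $A_\infty$-categories. We give one over $\mathbb Z$ with exactly one single-output operation for each 2-associahedron. It is the unique minimal resolution of the theory of strict nonunital 2-categories, and its operations correspond to the fundamental classes of the 2-associahedra. We prove a strictification theorem over every commutative ring. We also extend the construction to allow curvature, and to $(A_\infty,d)$-categories for every $d$. The method comes from Hermans' Koszul duality for box operads.

## 1. Introduction

An $A_\infty$-category has one operation for each associahedron, and its equations list the facets. Bottman's 2-associahedra $W_T$ [Bo] are meant to play the same role for $(A_\infty,2)$-categories, the structures expected to express the functoriality of Fukaya categories. They are indexed by *shapes*
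$$T=(n_1,\dots,n_r)\in\mathbb Z_{\ge0}^r\setminus\{0\},\qquad r\ge1 .$$
Put $|T|=r+\sum n_i$, $\ \delta(T)=|T|-3$ and $U=(1)$. Then $\dim W_T=\delta(T)$ for $T\ne U$.

Bottman and Carmeli [BC, §1.1] asked for a definition of linear $(A_\infty,2)$-categories through the cells of the $W_T$. The obstacle is that the faces of $W_T$ are products of *fibre products* of smaller 2-associahedra. Such a face does not name a composite of operations of the correct degree.

### Previous results

- Bottman and Carmeli [BC] attach an operation to every singular chain on $W_T$. This gives uncountably many operations of a given shape.
- Bottman and Wehrheim [BW] give the best previous answer. They add new operations, with several outputs, for all fibre products of 2-associahedra. They allow curvature and work in characteristic 2. They also announce work of Manion and Portwood showing that $A_\infty$-categories form an example, and leave the higher-dimensional theory for future work.
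- For *pruned* trees, which here means that all $n_i>0$, Batanin [Ba] constructed a contractible topological higher operad from the Getzler–Jones cells. This setting has no whiskering by 1-morphisms.
- Tamarkin [Ta] constructed a much larger contractible 2-operad acting on dg categories.

To my knowledge, no strictification theorem is known for the definitions of [BC] or [BW].

### Results

Let $F$ be the free graded 2-operad over $\mathbb Z$ with one generator $m_T$ of homological degree $\delta(T)$ for each shape $T\ne U$. Let $\underline{\mathbb Z}$ be the constant 2-operad, whose algebras are strict nonunital dg 2-categories. Both are defined in §2.

**Theorem A.** There is a differential $\partial$ on $F$ with the following properties.

1. The augmentation $F\to\underline{\mathbb Z}$ is a quasi-isomorphism.
2. For $r=1,2,3$, the elements $\partial m_T$ give the usual equations of an $A_\infty$-category, of an $A_\infty$-bifunctor, and of a homotopy between its two iterates.
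3. Every minimal resolution of $\underline{\mathbb Z}$ is isomorphic to $(F,\partial)$.

A *cellular $(A_\infty,2)$-category* over a commutative ring $\Lambda$ is an algebra over $(F,\partial)$. It consists of:

- a semicategory (a category without required identities) of objects and 1-morphisms, called the *skeleton*;
- a complex $A(f,g)$ of $\Lambda$-modules for each pair of parallel 1-morphisms;
- operations $m_T$ satisfying $[d_A,m_T]=\partial m_T$.

The operation $m_T$ takes $r$ adjacent columns of $n_1,\dots,n_r$ vertically composable 2-morphisms and returns one 2-morphism. An empty column is a 1-morphism.

**Theorem B (geometry).** Let $X$ be the topological 2-operad generated by the 2-associahedra. There is a quasi-isomorphism $F\to C_*X$ sending $m_T$ to a fundamental chain of $W_T$ plus a chain of decomposable operations. Hence singular chains turn every $(A_\infty,2)$-category in spaces with discrete skeleton into a cellular one.

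**Theorem C (strictification).** Over any commutative ring, if the skeleton is a free semicategory, every cellular $(A_\infty,2)$-category is naturally quasi-isomorphic to a strict one. The two homotopy theories are equivalent. An arbitrary skeleton can be made free by passing to strings of 1-morphisms.

**Theorem D (curvature).** The equations extend consistently, over $\mathbb Z$, to include one curvature operation $m_{(0,\dots,0)}$ for each $r\ge1$. The precise statement is in §7.

**Theorem E (higher dimensions).** For each $d\ge1$, parts 1 and 3 of Theorem A hold for nonunital $d$-categories, with one generator for each categorical $d$-associahedron of [BBP].

For $r\ge4$ we do not give a closed formula for $\partial m_T$. It is obtained recursively from a finite integer linear system, which we prove is always solvable. Identity morphisms are not part of the structure, and we do not claim an equivalence with the algebras of [BW].

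### Method

Functoriality of whiskering is the inhomogeneous relation $f\circ m=m\circ(f\otimes f)$. Hermans [He] treats such relations as quadratic by counting a whole row of "non-thin" operations as one step. He detects resolutions with a one-sided Koszul complex. For prestacks, the complex he needs does not even come from a cooperad.

We use both ideas. Our thin operations are those with one column. The Koszul differential inserts either one thin binary operation or a whole row of whiskerings. We dispense with a dual cooperad altogether and lift the differential of $F$ from the one-sided complex, by induction as in Markl's construction of minimal models [Ma]. The complex itself is a double bar construction. For its pruned relatives see [LR, Fr].

All gradings are homological, and the Koszul sign rule is in force.

## 2. Pasting schemes and the free 2-operad

A *pasting scheme* $D$ is a finite directed plane graph without directed cycles. It has distinct initial and terminal vertices on the outer face, and every vertex lies on a directed path between them. We call these the *paths of $D$*. "Face" means bounded face, and $|D|$ is the number of edges.

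We use the following standard facts about these graphs; see [Po] and [HORR, §2].

- Each face, and $D$ itself, has a nonempty source path and target path. The faces are partially ordered by the relation generated by "the target of $x$ shares an edge with the source of $y$".
- Paths of $D$ correspond bijectively to order ideals of faces. The region between two comparable paths is a pasting scheme.
- A *cut vertex* is an inner vertex lying on every path. Splitting at cut vertices divides $D$ into *blocks*. If the faces form an antichain, splitting at all cut vertices leaves only single edges and single faces.
- Pasting schemes have no nontrivial automorphisms.

We identify the shape $(n_1,\dots,n_r)$ with the scheme having $r+1$ vertices in a row and $n_i+1$ parallel edges in the $i$th gap. The two meanings of $|T|$ agree.

Let $D$ have at least one face, and let $S=(k_1,\dots,k_s)$ be a shape. A *decomposition* $\varphi:S\to D$ consists of a splitting of $D$ into $s$ blocks and, in the $i$th block, a strictly increasing chain of $k_i+1$ paths from its source to its target. Each face $x$ of $S$ determines a *piece* $D_x$, the region between two consecutive paths. The definition gives:

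**(D1)** The pieces partition the faces of $D$. Decompositions $\psi:R\to S$ and $\varphi:S\to D$ compose. For each face $z$ of $R$, the decomposition $\varphi$ restricts to a decomposition $S_z\to D_z$.

**(D2)** There is exactly one decomposition $U\to D$, and a single face has no other. If $S\ne U$, then $|D_x|<|D|$ for all $x$. If $D$ is a shape, then $|S|\le|D|$, with equality only for the identity.

A *dg 2-operad* consists of complexes $O(T)$, a unit in $O(U)$, and maps
$$\gamma_\varphi:O(S)\otimes\bigotimes_x O(T_x)\to O(T)\qquad(\varphi:S\to T)$$
that are unital and associative with respect to (D1). These are the nonunital 1-terminal 2-operads in Batanin's sense.

An algebra over $O$ has a skeleton and complexes $A(f,g)$. For each labelling of the graph $T$ in the skeleton, it has a map
$$O(T)\otimes\bigotimes_x A(\text{source }x,\text{target }x)\to A(\text{source }T,\text{target }T).$$
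These maps must be compatible with the unit and with $\gamma$. The constant 2-operad $\underline{\mathbb Z}$ has $\mathbb Z$ in every shape, with multiplication as composition.

Define $F(D)$ for every pasting scheme with a face. If $D$ is a single face, put $F(D)=\mathbb Z\cdot1$. Otherwise put
$$F(D)=\bigoplus_{\varphi:S\to D,\ S\neq U}\mathbb Z m_S\otimes\bigotimes_xF(D_x).\tag{1}$$
By (D2) this recursion defines a free abelian group of finite rank. We call its basis elements *monomials*. Write $(\varphi;y)$ for $m_S\otimes y$ in the summand $\varphi$, and call $\delta(S)$ its *root degree*.

Substitution of monomials, using (D1), defines associative maps
$$\gamma_\varphi:F(S)\otimes\bigotimes_xF(D_x)\to F(D).$$
On shapes, this is the free 2-operad on the elements $m_T=(\mathrm{id};1,\dots,1)$. Let $F^\circ(T)$ be spanned by the monomials other than $m_T$. They involve only generators of smaller size, and we call them *decomposable*. The augmentation $\varepsilon$ sends each monomial of degree zero to $1$ and all others to $0$.

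Any choice of elements $\partial m_S\in F^\circ(S)$ of degree $\delta(S)-1$ extends to a derivation on all $F(D)$:
$$\partial(\varphi;y)=\gamma_\varphi(\partial m_S;y)+(-1)^{\delta(S)}(\varphi;\partial y).\tag{2}$$
The first term has smaller root degree.

## 3. The Koszul complex

Let $E$ be a pasting scheme, possibly without faces. Let $B(E)$ be freely spanned by the chains $p_0<\dots<p_k$ of paths from the source to the target of $E$. Such a chain has degree $k$ and differential
$$\sum_{0<i<k}(-1)^i(p_0<\dots<\widehat{p_i}<\dots<p_k).$$

The path poset of a concatenation $E*E'$ is the product of the two path posets. The shuffle product therefore gives an associative map $B(E)\otimes B(E')\to B(E*E')$. It is a chain map, because the terms that omit a corner of a lattice path cancel in pairs.

Let $K(D)$ be the bar construction for this product, shifted down by three:
$$K(D)=\Sigma^{-3}\bigoplus_{D=E_1*\dots*E_s}\Sigma B(E_1)\otimes\dots\otimes\Sigma B(E_s).$$
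It has one basis element $[\varphi]$ of degree $\delta(S)$ for each decomposition $\varphi:S\to D$, including $S=U$. The differential either omits an inner path or merges two adjacent blocks along a shuffle. Thus
$$\partial[\varphi]=\sum_{\psi:R\to S,\ |R|=|S|-1}\pm[\varphi\psi],\tag{3}$$
where each sign depends only on $\psi$.

Changing the sign of all basis elements of a fixed type $S$ preserves the form of (3). We use this freedom to arrange that $\partial[\varphi]=[U\to D]$ whenever $\delta(S)=0$.

**Proposition 1.** If $D$ is not a single face, then $K(D)$ is acyclic.

*Proof.* Filter by the number of blocks. The associated graded is a sum of shifted tensor products of complexes $B(E_i)$. If $E$ has faces, then $B(E)$ is the reduced chain complex of the poset of proper nonempty ideals of faces, shifted up by two.

Suppose first that the faces of $D$ do not form an antichain. In every splitting, some block $E$ has the same property. Let $I_0$ be the set of its minimal faces, which is a proper nonempty ideal. The inequalities $I\supseteq I\cap I_0\subseteq I_0$ contract the poset of proper nonempty ideals. Hence $B(E)$ is acyclic, and so is the associated graded of $K(D)$.

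Suppose now that the faces form an antichain. The ideals of a block with $p$ faces form a Boolean lattice. So its complex $B(E)$ has homology $\mathbb Z$ in degree $p$, generated by the signed sum of the maximal chains. The shuffle product of two such generators is again a generator.

The first page of the spectral sequence therefore has one copy of $\mathbb Z$ for each set of cut vertices. Its differential deletes a vertex with coefficient $\pm1$. Since $D$ is not a single face, it has a cut vertex $v$. Deleting $v$ exhibits the first page as the cone of an isomorphism. ∎

## 4. Proof of Theorem A

### 4.1. Lifting the Koszul differential

If $D$ is not a single face, let $\widetilde F(D)$ be $F(D)$ with an extra generator $[U\to D]$ in degree $-1$. The differential into that degree is $\varepsilon$. Define a surjection
$$\rho:\widetilde F(D)\to K(D),\qquad \rho(\varphi;y)=\varepsilon(y)[\varphi],$$
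which is the identity in degree $-1$. Define $\widetilde F^\circ(T)$ and $K^\circ(T)$ by omitting $m_T$ and $[\mathrm{id}_T]$.

Put $\partial m_S=0$ when $\delta(S)=0$. For $\delta(S)\ge1$ we will arrange
$$\partial^2m_S=0,\qquad \rho\,\partial m_S=\partial[\mathrm{id}_S].\tag{4}$$

**Lemma 2.** Assume (4) for all generators occurring in $F(D)$. Assume also that $\varepsilon:F(D_x)\to\mathbb Z$ is a quasi-isomorphism for every piece in (1). Then $\rho$ is a chain map with acyclic kernel.

The same holds for $\rho:\widetilde F^\circ(T)\to K^\circ(T)$, assuming (4) only for smaller generators.

*Proof.* If $\delta(S)=1$, then $\varepsilon(\partial m_S)[U\to S]=\partial\rho\,\partial m_S=0$. For other generators $\varepsilon\partial m_S=0$ by degree. Hence $\varepsilon\partial=0$ on all monomials.

Since $\varepsilon$ is multiplicative,
$$\rho\,\gamma_\varphi(u;y)=\varepsilon(y)\,\varphi_*\rho(u)\qquad(u\in F(S),\ S\ne U),$$
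where $\varphi_*[\psi]=[\varphi\psi]$. Now (2), (3) and (4) give $\rho\,\partial(\varphi;y)=\varepsilon(y)\partial[\varphi]$ in positive root degree. In root degree zero, this is our sign normalization.

Filter the kernel by root degree. By (2), the graded pieces are sums of shifts of
$$\ker\Big(\varepsilon:\bigotimes_xF(D_x)\to\mathbb Z\Big).$$
These are acyclic by the Künneth theorem. ∎

**Proposition 3.** There is a differential satisfying (4). For any such differential, $\varepsilon:F(D)\to\mathbb Z$ is a quasi-isomorphism for every pasting scheme $D$ with a face.

*Proof.* We first treat shapes, by induction on $|T|$. If $\delta(T)\le0$, then $F(T)=\mathbb Z$. Otherwise Lemma 2 shows that $\widetilde F^\circ(T)\to K^\circ(T)$ is a surjection with acyclic kernel. So the cycle $\partial[\mathrm{id}_T]$ lifts to a cycle. That is, the finite linear system
$$\partial z=0,\qquad \rho z=\partial[\mathrm{id}_T],\qquad z\in\widetilde F^\circ(T)_{\delta(T)-1}\tag{5}$$
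has an integer solution. Choose any solution and put $\partial m_T=z$.

Then (4) holds for $T$. By Lemma 2 and Proposition 1, $\widetilde F(T)$ is acyclic, which completes the induction. The same two results now prove the assertion for all $D$, by induction on $|D|$. ∎

This proves part 1. The assertion for general $D$ is a chain-level counterpart of the pasting theorems of [Po] and [HORR].

### 4.2. The equations with at most three columns

Work in a free graded $F$-algebra $A$. Let $BA$ be the tensor cocategory of vertically composable strings in $\Sigma A$, including empty strings. The suspension $b_T$ of $m_T$ has degree $r-2$. Define:

- $\mu_1:BA\to BA$, the coderivation with components $b_{(k)}$, $k\ge2$;
- $\mu_2:BA\otimes BA\to BA$, the cofunctor with components $b_{(k,l)}$;
- $\mu_L=\mu_2(\mu_2\otimes1)$ and $\mu_R=\mu_2(1\otimes\mu_2)$;
- $\mu_3:BA^{\otimes3}\to BA$, the $(\mu_L,\mu_R)$-coderivation with components $b_{(k,l,m)}$.

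Here tensor products run over horizontally composable strings. Put $\nabla=\partial+[\mu_1,-]$, where $\partial$ acts on operations. The usual equations are
$$\partial\mu_1+\mu_1^2=0,\qquad\nabla\mu_2=0,\qquad\nabla\mu_3=\mu_L-\mu_R.\tag{6}$$

Use their projections to $\Sigma A$ to define $\partial m_T$ for $r\le3$. These formulas involve only generators with at most three columns. We check that they are permitted choices in (5).

In each equation, the difference of the two sides is a coderivation once the earlier equations hold. It is a coderivation along the identity, along $\mu_2$, and along $(\mu_L,\mu_R)$, respectively. A coderivation with zero projection vanishes, so (6) holds in full.

The first equation gives $\partial^2\mu_1=0$ and $\nabla^2=\partial^2$. The other two then give $\partial^2\mu_2=\partial^2\mu_3=0$. Moreover $\varepsilon\partial=0$, since a strict linear 2-category satisfies (6) with $\partial=0$, $\mu_3=0$ and $\mu_2$ the shuffle product.

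So for $\delta(T)\ge1$, the element $\partial m_T$ is a cycle of $\widetilde F^\circ(T)$. By Proposition 1, its image under $\rho$ is an integer multiple of $\partial[\mathrm{id}_T]$. That integer is $\pm1$, because the following monomials of root degree $\delta(T)-1$ occur with coefficient $\pm1$:

- for $r=1$, the term $b_{(k-1)}(b_{(2)}\otimes1\otimes\dots\otimes1)$;
- for $r=2$, a shuffle of whiskerings in $\mu_1\mu_2$;
- for $r=3$, a shuffle of whiskerings in $\mu_L$.

We absorb the sign into the basis elements of type $T$ in $K$. This proves part 2.

### 4.3. Uniqueness

A *minimal resolution* is a quasi-isomorphism $F'\to\underline{\mathbb Z}$, where $F'$ is free on nonnegatively graded groups $V(T)$, $T\ne U$, and the differential of each generator is decomposable.

Construct an augmented morphism $f:F\to F'$ by induction on $|T|$. If $\delta(T)=0$, choose $f(m_T)$ of augmentation $1$. Otherwise $f(\partial m_T)$ is a cycle of augmentation zero, and we choose $f(m_T)$ bounding it.

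Suppose that $f$ induces $\mathbb Zm_S\cong V(S)$ for all $|S|<|T|$. Filtering by the size of the root shows that $f$ is an isomorphism on the decomposables of shape $T$. Also $F(T)\to F'(T)$ is a quasi-isomorphism. Hence so is the quotient map $\mathbb Zm_T\to V(T)$. Both sides have zero differential, so this map is an isomorphism. Theorem A follows. ∎

**Example.** Take $T=(2,0,0)$, with 2-morphisms $x,y$ and 1-morphisms $f,g$. Write $xy$ for $m_{(2)}$, $\ x\cdot f$ for $m_{(1,0)}$, $\ G_f$ for $m_{(2,0)}$, and $H$ for $m_{(1,0,0)}$. With signs given by (6),
$$\begin{aligned}\partial m_T={}&\pm H(xy)\pm G_{fg}(x,y)\pm G_f(x,y)\cdot g\pm G_g(x\cdot f,y\cdot f)\\&\pm((x\cdot f)\cdot g)\,H(y)\pm H(x)\,(y\cdot fg).\end{aligned}$$
The first four terms are four edges of the pentagon $W_T$. The fifth edge is a fibre product, namely the diagonal of the square $H(x)H(y)$. The last two terms replace it by two sides of that square.

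**Corollary 4.** Over any commutative ring, $A_\infty$-categories, $A_\infty$-functors and prenatural transformations form a cellular $(A_\infty,2)$-category with $m_T=0$ for $r\ge3$.

*Proof.* Lyubashenko [Ly] shows that composition of functors extends to a strictly associative dg cofunctor on the bar constructions of the functor categories. This gives (6) with $\mu_3=0$.

A monomial with $n$ inputs, built from generators with at most two columns, has degree at most $n-1$. For $r\ge4$, the element $\partial m_T$ has degree $n+r-4\ge n$. So each of its monomials contains a generator with at least three columns and acts as zero. ∎

## 5. Proof of Theorem B

Let $W_T$ denote the geometric realization of Bottman's poset. It has a forgetful map to the realized associahedron $P_r$, and $W_U$, $P_1$ and $P_2$ are points.

Let $\varphi:S\to T$ be a decomposition whose $i$th block has $r_i$ columns. For each $i$, form the fibre product over $P_{r_i}$ of the spaces $W_{T_x}$ with $x$ in the $i$th column of $S$. An empty fibre product is $P_{r_i}$. Let $Z_\varphi$ be the product of these spaces over $i$. We use three known facts.

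**(W1)** For $T\neq U$, the space $W_T$ is a ball of dimension $\delta(T)$. This follows from the main theorem of [BBP], which realizes the poset, up to reversal of order, as the face poset of a complete fan.

**(W2)** There are associative and unital composition maps $\Gamma_\varphi:W_S\times Z_\varphi\to W_T$ [BC, §2.2].

**(W3)** These maps are embeddings. For $T\ne U$, every point of $W_T$ is uniquely $\Gamma_\varphi(w,z)$ with $S\ne U$ and $w\in\operatorname{int}W_S$. The interior of $W_T$ corresponds to $\varphi=\mathrm{id}$. This is the recursive property of [Bo, Theorem 4.1], with $\varphi$ recording the root component of a tree-pair. It passes from posets to spaces because realization preserves fibre products.

An *$(A_\infty,2)$-category in spaces with discrete skeleton* has spaces $Y(f,g)$ and actions $W_T\times\prod_xY\to Y$ compatible with the unit and with $\Gamma$.

### The 2-operad $X$

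As sets, put $X(U)=*$ and
$$X(T)=\coprod_{\varphi:S\to T,\ S\ne U}\operatorname{int}W_S\times\prod_xX(T_x).$$
This is the free 2-operad on the interiors of the $W_S$. By (W3) we may define $j:W_T\to X(T)$ recursively by
$$j\Gamma_\varphi(w,z)=(\varphi;w,(jz_x)_x)\qquad(w\in\operatorname{int}W_S).$$
By (W2) and induction, for all $w\in W_S$ we have
$$j\Gamma_\varphi(w,z)=\gamma_\varphi(jw;(jz_x)_x).\tag{7}$$

Let $X_p(T)$ be the part of root degree at most $p$, and put $X^\circ(T)=X_{\delta(T)-1}(T)$. We topologize by induction on $|T|$ and then on $p$. Obtain $X_p(T)$ from $X_{p-1}(T)$ by attaching the layers
$$W_S\times\prod_xX(T_x),\qquad\delta(S)=p,$$
along $\partial W_S\times\prod_xX(T_x)$, using $(w,y)\mapsto\gamma_\varphi(jw;y)$.

All these spaces are compact Hausdorff, so continuity can be checked on layers. On a layer of $X(S)$, the map $\gamma_\varphi$ is a product of compositions of smaller shapes followed by a characteristic map of $X(T)$. It is therefore continuous. For the last layer, $j|_{\partial W_T}$ is continuous by (7), since the images of the $\Gamma_\varphi$ with $\varphi\neq\mathrm{id}$ and $S\ne U$ form a finite closed cover of $\partial W_T$.

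By (7) and freeness, actions of the $W_T$ with discrete skeleton are exactly $X$-algebras. Normalized singular chains, with the shuffle map, form a dg 2-operad $C_*X$.

### The comparison map

We construct $\iota:F\to C_*X$ by induction on $|T|$. We require that $\iota(m_T)$ represent a generator of
$$H_{\delta(T)}(X(T),X^\circ(T))=H_{\delta(T)}(W_T,\partial W_T)=\mathbb Z .$$
If $\delta(T)=0$, then $X(T)$ is a point, and we take that point.

Let $\delta(T)\ge1$. The map $\iota:F^\circ(T)\to C_*X^\circ(T)$ is already defined and preserves root filtrations. By excision, the Künneth theorem and induction, it is a quasi-isomorphism on the associated graded. Hence it is a quasi-isomorphism.

Since $\widetilde F(T)$ is acyclic, the reduced homology of $X^\circ(T)$ is therefore $\mathbb Z$, generated by $[\iota\,\partial m_T]$. Thus
$$j_*[\partial W_T]=c\,[\iota\,\partial m_T]\qquad\text{for some }c\in\mathbb Z .$$

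Choose $\varphi:S\to T$ with $|S|=|T|-1$. Its blocks have at most two columns, and its pieces are among $U,(2),(1,0),(0,1)$. So $Z_\varphi$ and $\prod_xX(T_x)$ are points.

Collapsing the complement of this open layer gives a map $q:X^\circ(T)\to W_S/\partial W_S$. By (W3), the composite $qj$ collapses the complement of an open ball in the sphere $\partial W_T$. It has degree $\pm1$, so $c=\pm1$.

Orient $W_T$ so that $c=1$, and let $w$ be a fundamental chain. Choose $u\in C_*X^\circ(T)$ with $\partial u=\iota\,\partial m_T-j\,\partial w$. Put $\iota(m_T)=jw+u$. By the five lemma, $F(T)\to C_*X(T)$ is a quasi-isomorphism. ∎

## 6. Proof of Theorem C

Call an algebra *strict* if $m_T=0$ whenever $\delta(T)>0$. The remaining equations express associativity of vertical composition, functoriality and associativity of whiskering, and interchange. So strict algebras are nonunital dg 2-categories. They are the algebras over $H_0F=\underline{\mathbb Z}$.

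Let the skeleton consist of the nonempty paths in a quiver $Q$. Let $\mathbb M$ and $\mathbb S$ be the free cellular and free strict algebra monads on families of complexes $V(p,q)$. We claim that
$$\mathbb MV(p,q)=\bigoplus_DF(D)\otimes V^{\otimes D},\qquad \mathbb SV(p,q)=\bigoplus_DV^{\otimes D}.\tag{8}$$
Here $D$ runs over isomorphism classes of $Q$-labelled pasting schemes with at least one face, source $p$ and target $q$. The complex $V^{\otimes D}$ is the tensor product of the $V(\text{source }x,\text{target }x)$ over the faces $x$ of $D$.

To see this, consider a term $m_S((t_x)_x)$. Glue the schemes of the subterms $t_x$ along their boundary paths within each column, and concatenate the columns. This gives a labelled scheme $D$ and a decomposition $S\to D$. Conversely, these data and the subterms recover the term. Since schemes have no automorphisms, recursion (1) gives the first formula. Imposing strictness replaces $F(D)$ by $H_0F(D)$, which is $\mathbb Z$ by Proposition 3. This gives the second.

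Each $F(D)\to\mathbb Z$ is a quasi-isomorphism of bounded complexes of free abelian groups, hence a chain homotopy equivalence. So $\mathbb MV\to\mathbb SV$ is a quasi-isomorphism for **every** $V$, with no flatness assumption.

Now apply the two-sided bar construction, as in [KM]:
$$A\longleftarrow\operatorname{Tot}B_\bullet(\mathbb M,\mathbb M,A)\longrightarrow\operatorname{Tot}B_\bullet(\mathbb S,\mathbb M,A)=:A^{\rm str}.$$
The normalized direct-sum total complexes are algebras through the shuffle map, and $A^{\rm str}$ is strict. The left arrow is a quasi-isomorphism by the extra degeneracy. The right arrow is a quasi-isomorphism in each simplicial degree, hence on total complexes.

If $A$ is strict, the left arrow factors through a natural map of strict algebras $A^{\rm str}\to A$, which is then a quasi-isomorphism. Thus the inclusion of strict algebras and $A\mapsto A^{\rm str}$ are inverse up to natural zigzags of quasi-isomorphisms. They induce inverse equivalences of the localizations.

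For an arbitrary skeleton $\mathcal C$, pull $A$ back along the composition map from the free semicategory on the underlying quiver of $\mathcal C$. The objects do not change. Each hom $A_\infty$-category maps to the original by a strict functor that is surjective on objects and is the identity on morphism complexes. ∎

## 7. Curvature

Adjoin operations $c_r=m_{(0,\dots,0)}$ of degree $r-3$, for $r\ge1$. In an algebra, $c_r(f_1,\dots,f_r)$ is an endomorphism of $f_1\cdots f_r$. Decompositions may now use weakly increasing chains. Let $F^c$ be the resulting free 2-operad, completed by *weight*, the number of occurrences of the $c_r$.

In suspended notation, put
$$\theta=-b_{(2)}(b_{(0)}\otimes1)-b_{(2)}(1\otimes b_{(0)})\in F^c(U),\qquad[\theta,u]=\theta\circ u-\sum_xu\circ_x\theta .$$

**Theorem D, precisely.** There is a derivation $\partial=\sum_{w\ge0}\partial_w$ of $F^c$, where $\partial_w$ raises weight by $w$, such that:

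- $\partial_0$ extends the differential of Theorem A;
- for $r\le3$, the equations are the usual curved versions of (6);
- $\partial\theta=0$ and $\partial^2=[\theta,-]$.

A *curved cellular $(A_\infty,2)$-category* then has complete filtered modules, with the $c_r$ in positive filtration. Its equations are $d_A^2=\theta$ and $[d_A,g]=\partial g$ for each generator $g$. The last two identities of the theorem say that differentiating these equations imposes no further relations.

*Proof.* **Step 1: at most three columns.** Include the new components in $\mu_1,\mu_2,\mu_3$. Define $\partial$ by (6), with the first equation replaced by $\partial\mu_1+\mu_1^2=-\theta$, where $\theta$ is extended as a coderivation. As in §4.2, the projected equations imply the full ones.

Differentiating the first equation gives
$$\partial^2\mu_1-[\theta,\mu_1]=-\partial\theta .$$
The left side has no component of shape $U$, and the right side has no other component. So both vanish. Since now $\nabla^2=\partial^2-[\theta,-]$, the required identity also holds on $\mu_2$ and $\mu_3$.

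**Step 2: the weight-preserving part.** Let $Q$ be the graph of $T$, where $T$ may now be a zero tuple. Let $V_T$ be spanned by the faces of $T$, in degree zero, and by symbols $c_r(f_1,\dots,f_r)$ for consecutive nonempty directed paths $f_i$ in $Q$.

A term from the source of $T$ to its target uses each face of $T$ exactly once. Hence, weight by weight,
$$F^c(T)=\mathbb MV_T(\text{source }T,\text{target }T).$$
Let $\varepsilon:\mathbb MV_T\to\mathbb SV_T$ be the map given by (8). In $\mathbb SV_T$, consider the Hochschild coboundary, which satisfies $h^2=0$:
$$\begin{aligned}hc_{r-1}(f_1,\dots,f_r)={}&f_1\,c_{r-1}(f_2,\dots,f_r)+\sum_{i=1}^{r-1}(-1)^ic_{r-1}(\dots,f_if_{i+1},\dots)\\&+(-1)^rc_{r-1}(f_1,\dots,f_{r-1})\,f_r .\end{aligned}$$
The weight-one terms in Step 1 give $\partial_0c_1=0$, and $\varepsilon\partial_0c_r=\pm hc_{r-1}$ for $r=2,3$.

Suppose $\partial_0c_s$ has been defined with this property for $s<r$. On the subalgebras using only these $c_s$, the map $\varepsilon$ is a surjective quasi-isomorphism. Indeed, filter by the total degree of the symbols $c_s$ and apply Proposition 3. We can therefore lift the cycle $hc_{r-1}$ to a cycle of weight one, and we call the lift $\partial_0c_r$. This defines $\partial_0$, with $\partial_0^2=0$.

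We claim:
$$\text{the }\partial_0\text{-homology of }F^c(T)\text{ in weight }w\text{ is concentrated in degree }-2w.\tag{9}$$
By the same quasi-isomorphism, we may compute in $\mathbb SV_T$. Filter by the total length of the paths $f_1\cdots f_r$ that carry curvature symbols. Only the inner terms of $h$ survive in the associated graded, so there the differential acts on $V_T$ alone.

The symbols on a fixed path are indexed by the subsets of its inner vertices. The differential deletes a vertex with coefficient $\pm1$. This complex is contractible unless the path is a single edge, when it is $\mathbb Zc_1$ in degree $-2$. Formula (8) and the Künneth theorem give (9).

**Step 3: the higher terms.** Start with $\partial_w=0$ for $w\ge1$ on generators with $r\ge4$. The derivation $\Omega=\partial^2-[\theta,-]$ commutes with $\partial$ and vanishes on generators with $r\le3$. Let $\Omega_w$ be its part raising weight by $w$. We have $\Omega_0=0$.

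Order the generators with the old $m_T$ first, by size, and then the $c_r$, by $r$. Then $\partial_0g$ involves only generators preceding $g$.

Suppose that $\Omega_i=0$ for $i<w$, and that $\Omega_w$ vanishes on all generators preceding $g$, where $g$ has at least four columns. Then
$$\partial_0\Omega_wg=\Omega_w\partial_0g=0 .$$
The cycle $\Omega_wg$ has positive weight and degree $|g|-2\ge-1$. By (9), it equals $\partial_0u$ for some $u$ of the same weight.

Replace $\partial_wg$ by $\partial_wg-u$. This kills $\Omega_wg$ and preserves all previous vanishings. Induction on $g$, and then on $w$, completes the proof. ∎

## 8. Proof of Theorem E

The objects of Joyal's category $\Theta_d$ are the planar rooted trees of height at most $d$. Its morphisms are the strict $d$-functors between the free $d$-categories on the corresponding globular diagrams. Linear trees correspond to globes. Let $|T|$ be the number of edges of the tree. We use two results of Berger [Be1, Be2].

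**(Θ1)** Every morphism factors uniquely as an *active* morphism, which preserves the total composite, followed by an *inert* one, which is an inclusion of globular diagrams.

**(Θ2)** There is a colimit-preserving realization of presheaves on $\Theta_d$. It takes the presheaf represented by $T$ to a ball. This ball is a CW complex with one $|S|$-cell for each monomorphism $S\to T$, naturally with respect to monomorphisms.

A *shape* is now a tree of height exactly $d$. Let $U$ be the $d$-globe, and put $\delta(T)=|T|-d-1$. The shapes $T\neq U$ index the categorical $d$-associahedra, of dimension $\delta(T)$ [BBP].

A *decomposition* is an active monomorphism $S\to T$ of shapes. For each generating $d$-cell $x:U\to S$, factoring $U\to S\to T$ by (Θ1) defines a piece $T_x$.

Properties (D1) and (D2) hold for these shapes, with $d$-cells in place of faces. Restriction to pieces follows from uniqueness in (Θ1). The pieces partition the $d$-cells because each $d$-cell occurs once in the total composite. If $T_x=T$, then $x$ and the total composite of $S$ have the same image, so $S=U$. Finally, a nonidentity monomorphism strictly increases size.

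Thus §2 defines $d$-operads, the constant $d$-operad $\underline{\mathbb Z}$, and the free $d$-operad $F$ on generators $m_T$ of degree $\delta(T)$. Theorem E is the assertion that parts 1 and 3 of Theorem A hold for these objects.

For any $T\in\Theta_d$, the nonactive morphisms into $T$ form a subpresheaf, by (Θ1). Let $K(T)$ be the cellular chain complex of the ball of $T$ relative to this subpresheaf. Its basis consists of the active monomorphisms into $T$. Composing a nonactive morphism with a monomorphism gives a nonactive morphism. So, after orienting each ball, we have
$$\partial[\varphi]=\varphi_*\partial[\mathrm{id}_S].\tag{10}$$

**Lemma 5.** If $T$ is not a globe, then $K(T)$ is acyclic.

*Proof.* The *spine* of $T$ is the union of its inert globes. Its realization is a chain of balls, each glued to the preceding one along a ball, so it is contractible. Hence the cellular complex of $T$ relative to its spine is acyclic.

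Filter that complex by the size of the middle object in the factorization (Θ1). The associated graded is the sum of the $K(V)$ over inert maps $V\to T$ with $V$ not a globe. By induction on $|T|$, all summands with $V\ne T$ are acyclic. The remaining quotient $K(T)$ is therefore acyclic too. ∎

For a shape $T$, shift $K(T)$ down by $d+1$. Its lowest term is then $\mathbb Z[U\to T]$, in degree $-1$. If $\delta(S)=0$, the acyclic complex $K(S)$ has exactly two basis elements. We can therefore choose orientations so that $\partial[\mathrm{id}_S]=[U\to S]$.

The arguments of §4.1 for shapes, and of §4.3, used only (D1), (D2), this normalization, the naturality (10), and acyclicity. They now apply unchanged and prove Theorem E. ∎
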